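\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ul}{\underline}

\title{Deformation Families of Prime $\mQ$-Fano Threefolds\\ in Twenty-Four Classes of Codimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi obtained prime $\mQ$-Fano threefolds in $24$ classes of the graded ring database as sections of his key varieties $\Sigma^{13}_{\mA}$ and $\Sigma^{14}_{\mA}$. We classify up to deformation all the prime $\mQ$-Fano threefolds in these classes that have a normal anti-canonical divisor. There are exactly $51$ families: three in each of No.644, 1091 and 1253, and two in each of the other classes. Three of the families are neither Tom nor Jerry, and in each class Takagi's examples are dense in one family. We also show that a very general anti-canonical $K3$ surface has Picard number one, which answers a question of Takagi.
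\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{Background}
The ground field is $\mC$. A {\it $\mQ$-Fano threefold} is a projective threefold $X$ with terminal singularities and $-K_X$ ample. We call it {\it prime} if $\Cl X=\mZ K_X$, and {\it quasi-smooth} if all its singularities are cyclic quotients. Its {\it class} in \cite{grdb} records the genus $g(X)=h^0(-K_X)-2$ and the basket. A {\it family} is a connected component of the moduli stack of quasi-smooth $\mQ$-Fano threefolds. This stack is smooth by Akizuki--Nakano vanishing, so families are irreducible.

In anti-canonical codimension four, most known results are constructions. Brown, Kerber and Reid \cite{bkr} built Tom and Jerry families from Type I projections. They observed that each numerical case has exactly one Tom and one Jerry construction that can be prime. Campo \cite{Ca} showed that many of the Tom families have Picard number one. Other constructions are due to Coughlan and Ducat \cite{CD} and to Taylor \cite{Tay}.

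Takagi \cite{T1,T2} produced examples in $24$ classes from the key varieties recalled below, and asked whether their general anti-canonical $K3$ surfaces have Picard number one \cite[\S 1.3]{T1}. His recent account \cite[\S 1.1]{T3} states that two topologically distinct families are expected in each class, and that the classification is incomplete.

We determine the families in these $24$ classes by describing all the threefolds that contain one very general $K3$ surface. In three classes we find a third family.

\subsection{The key variety $\Sigma$}
Let $\mathbf p,\mathbf q,\mathbf t$ be column vectors of three variables each, $S=(s_{ij})$ a symmetric $3\times3$ matrix of variables, and $p_4,r,u$ further variables. Define $A$ by $A\mathbf v=\mathbf q\times\mathbf v$, and consider the skew-symmetric matrix
\begin{equation}\label{eq:Pf}
\begin{pmatrix}0&q_3&-q_2&q_1&r\\&0&p_1&p_2&a_{25}\\&&0&p_3&a_{35}\\&&&0&a_{45}\\&&&&0\end{pmatrix},
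\qquad
\begin{pmatrix}a_{45}\\-a_{35}\\a_{25}\end{pmatrix}=S\mathbf p+p_4\mathbf t .
\end{equation}
The variety $\Sigma^{14}_{\mA}\subset\mA^{18}$ is defined by its five $4\times4$ Pfaffians and the equations $up_k=F_k$ $(1\le k\le4)$. Here, with $S^\dagger$ the adjugate of $S$,
\[
{}^t(F_1,F_2,F_3)=(r-AS)A\mathbf t,\qquad F_4=-r^2-{}^t\mathbf qS^\dagger\mathbf q .
\]
We write $\Sigma$ for $\Sigma^{14}_{\mA}$ in the case of No.24078, and for $\Sigma^{13}_{\mA}=\Sigma^{14}_{\mA}\cap\{s_{33}=1\}$ otherwise. Its coordinates carry the weights $w(*)$ of \cite[Table 1]{T1}. A {\it pull-back} of $\Sigma$ is obtained by substituting for each coordinate a form of the same weight.

Table \ref{tab} gives the data we need. In each class we mark a point $P$ of type $\frac1n(1,a,b)$, where $n=a+b$. For No.360 we have $w(u)=8$, and we set $\mP_X=\mP(1,4,5,6,7^2,8,9)$. In the other classes $w(u)=n$, and we set $\mP_X=\mP(1,a,b,n,w(p_1),\dots,w(p_4))$. Let $\mP_T$ be obtained from $\mP_X$ by deleting one weight $1$.

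\begin{thm}[{\cite{T1}}]\label{thm:T}
The variety $\Sigma$ is Gorenstein of codimension four. In each class of Table \ref{tab}, its general pull-back to $\mP_X$ is a quasi-smooth $\mQ$-Fano threefold of that class, and is a weighted complete intersection in the weighted projectivization of $\Sigma$. Its general pull-back to $\mP_T$ is a quasi-smooth $K3$ surface, with a $\frac1\alpha(\beta,-\beta)$-point for each $\frac1\alpha(1,\beta,-\beta)$ in the basket.
\end{thm}

\begin{table}[ht]
\caption{The $24$ classes. In the fifth column, $k$ stands for $\frac1k(1,1,k-1)$, $5'$ stands for $\frac15(1,2,3)$, and exponents are multiplicities. The three blocks have $g(X)=-1$, $g(X)=0$ and $g(X)\geq1$. The underlined weights are $ma$ and $b$.}\label{tab}
\small
$\begin{array}{|r|c|c|c|l|c|}\hline
\text{No.}&w(q_3,q_2,q_1,r)&w(p_1,p_2,p_3;p_4)&a,b&\text{other points}&-K_X^3\\\hline
360&4,5,6,7&7,8,9;6&2,5&4^2,6&1/21\\
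393&\ul4,\ul5,6,7&6,7,8;5&4,5&2,5,5'&1/18\\
569&3,\ul4,\ul5,6&5,6,7;3&4,5&3^2,5'&4/45\\
574&\ul3,\ul4,5,6&5,6,7;5&3,4&3,5,5'&2/21\\
642&\ul4,5,6,\ul7&4,5,6;3&4,7&2,3,4&13/132\\
644&4,5,\ul6,\ul7&4,5,6;4&3,7&2,4^2&1/10\\
1091&\ul4,5,6,\ul7&6,7,8;5&2,7&2^2,7&5/63\\
1181&4,\ul5,6,\ul7&3,4,5;2&5,7&2,4&1/6\\
1185&2,\ul3,4,\ul5&4,5,6;2&3,5&2^3,5&7/40\\
1186&\ul2,3,4,\ul5&4,5,6;3&2,5&2^2,3,5&19/105\\
1218&\ul2,\ul3,4,5&4,5,6;5&2,3&2^2,5,5'&1/5\\
1253&3,4,\ul4,\ul5&4,4,5;3&2,5&2^2,4^2&3/14\\
1413&\ul2,\ul3,3,4&4,4,5;3&2,3&2^2,3^2,4&17/60\\
2422&\ul2,3,4,\ul5&2,3,4;3&2,5&2^4,3&8/21\\\hline
4850&4,5,\ul6,\ul7&4,5,6;1&6,7&2&5/26\\
4938&3,4,\ul5,\ul6&3,4,5;1&5,6&3&10/33\\
5202&2,3,\ul4,\ul5&2,3,4;1&4,5&2^2&5/9\\
5859&2,\ul3,4,\ul5&1,2,3;2&3,5&2^2&7/8\\
5866&2,3,\ul3,\ul4&2,2,3;1&3,4&2^3&13/14\\
6860&1,2,\ul2,\ul3&2,2,3;1&2,3&2^4&6/5\\
6865&\ul1,2,2,\ul3&2,2,3;2&1,3&2^5&5/4\\\hline
11004&1,2,\ul3,\ul4&1,2,3;1&3,4&&10/7\\
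16227&1,2,\ul2,\ul3&1,1,2;1&2,3&&16/5\\
24078&\ul1,1,1,\ul2&1,1,1;1&1,2&&20/3\\\hline
\end{array}$
\end{table}

\subsection{Main theorem}
Set $m=2$ for No.644, 1091 and 1253, and $m=1$ for the other classes. A {\it polarized $K3$ surface} of a class is a pair $(T,H)$ as follows. The surface $T$ is a $K3$ surface with the singularities of Theorem \ref{thm:T}. The ample Weil divisor class $H$ has the same local classes as $\sO_T(1)$ there, and $H^2=-K_X^3$.

\begin{thm}\label{thm:main}
The following hold for each class of Table \ref{tab}.
\begin{itemize}
\item[(1-1)] Exactly $m+1$ families $\sF_0,\dots,\sF_m$ contain a prime member with a normal anti-canonical divisor. Every prime $\mQ$-Fano threefold of the class with a normal anti-canonical divisor, quasi-smooth or not, has a small deformation in one of them. Their general members are anti-canonically embedded in $\mP_X$, and
\[h^{2,1}(\sF_s)=h^{2,1}(\sF_0)-s .\]
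\item[(1-2)] The weighted complete intersections of Theorem \ref{thm:T} are dense in $\sF_0$.
\item[(1-3)] Except for No.360, a general member of $\sF_s$ has a Type I projection from $P$. It is Tom for $s=0$ and Jerry for $s=m$. For $m=2$ and $s=1$, it is neither Tom nor Jerry.
\item[(2)] The polarized $K3$ surfaces of the class with $\Cl T=\mZ H$ lie in a single irreducible component $\sK$ of their moduli. A general member of $\sK$ is a pull-back of $\Sigma$, so $\sK$ is unirational. For every $s$, the pairs $(X,T)$ with $X\in\sF_s$ and $T\in|-K_X|$ dominate $\sK$. In particular, $\Cl T=\mZ K_X|_T$ for a very general pair.
\item[(3)] In the ten classes with $g(X)\ge0$, every quasi-smooth prime member anti-canonically embedded in $\mP_X$ belongs to $\sF_0$ or $\sF_1$.
\end{itemize}
\end{thm}

\begin{rem}
In (1-1) we assume nothing about the codimension, the equations or the projections. The conjecture of Alt{\i}nok, Brown and Reid \cite[4.8.3]{abr} predicts that the normality assumption is superfluous too. We remove it only in case (3).

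We do not claim the existence of $\sF_0$ and $\sF_m$ as new. The new families are the three $\sF_1$ with $m=2$.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:proj} reduces deformations of the graded ring of a $K3$ surface to deformations of its projection from $P$. Section \ref{sec:nf} classifies the latter. Section \ref{sec:K3} treats the moduli of the $K3$ surfaces, and Section \ref{sec:qs} proves quasi-smoothness. The main theorem is deduced in Section \ref{sec:proof}.

\section{\bf Projection from $P$}\label{sec:proj}

Let $T\subset\mP_T$ be a general pull-back of $\Sigma$, with graded ring $R_T=\bigoplus_dH^0(T,dH)$. Let $\Lambda$ be either $\mC[x]$ with $w(x)=1$, or $\mC[[x]]$ with $w(x)=0$. A {\it deformation} of a graded ring $B$ is a non-negatively graded $\Lambda$-algebra, with graded pieces finite over $\Lambda_0$, in which $x$ is not a zero divisor, together with an identification of its quotient by $x$ with $B$. If $w(x)=1$, we call it an {\it extension}.

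Let $R$ be a deformation of $R_T$, and choose $v\in R_n$ with $v(P)\ne0$. The completed local ring of $\{v=1\}\subset\operatorname{Spec}R$ at the point over $P$ is $\mC[[x,y,z]]$, where $\mu_n$ acts on $y,z$ with weights $a,b$. Put $w(y)=a$ and $w(z)=b$. The monomials in the expansion of $h\in R_d$ have weights congruent to $d$ modulo $n$. The least of these weights is the {\it order} of $h$. Set
\[
R'=\bigoplus_d\{h\in R_d\mid h\text{ has order}\ge d\},\qquad \varphi\colon R'\to Q:=\Lambda[y,z],
\]
where $\varphi(h)$ is the part of weight $d$. Other choices change $\varphi$ only by an automorphism of $Q$. Omitting $x$, we define $R'_T$ and $\varphi_T$ in the same way. This is the algebraic form of the projection from $P$; compare \cite[\S 3.2]{bkr}.

\subsection{The projection of $T$}
We identify a skew-symmetric matrix $M$ with $\sum_{i<j}M_{ij}e_i\wedge e_j$. An {\it operation} is a homogeneous invertible operation performed on rows and columns simultaneously. We write $(p)=(p_1,\dots,p_4)$.

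\begin{lem}\label{lem:T}
$(1)$ Except for No.360, $R_T$ is generated by $y,z,p_1,\dots,p_4,u$. The ring $R'_T$ is the quotient of $\mC[y,z,p_1,\dots,p_4]$ by the Pfaffians of \eqref{eq:Pf}, and $\varphi_T(p_k)=0$. Operations on the indices $2,\dots,5$ and a change of $y,z$ turn \eqref{eq:Pf} into a matrix
\begin{equation}\label{eq:MT}
M_T\equiv y^me_1\wedge e_i+z\,e_1\wedge e_j\mod (p),
\end{equation}
where $1i$ and $1j$ are the positions underlined in Table \ref{tab}.

$(2)$ For No.360, put $\eta=-s_{11}$. Then $R_T$ is generated by $\eta,q_2,q_1,r,u,p_1,p_3$, and
\[R'_T=\mC[\eta,q_2,q_1,r,u]/(up_4-F_4,\ up_2-F_2).\]
We have $q_3=c\eta$ with $c\ne0$, and $\varphi_T(\eta,q_2,q_1,r,u)=(y^2,z,cy^3,yz,0)$.
\end{lem}

\begin{proof}
(1) By generality, $p_1,\dots,p_4,u$ extend to coordinates of $\mP_T$ by two variables $y,z$ of weights $a,b$. The entries of $\mathbf q,r,S,\mathbf t$ have weights less than $n$, and so do not involve $u$. The only exception is $r$ for No.1218. There we first apply the automorphism
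\[(\mathbf p,p_4,r)\mapsto(\mathbf p+\theta A\mathbf t,\ p_4-2\theta r-\theta^2u,\ r+\theta u)\]
of \cite[\S 6.1]{T1}. If $r=\lambda u+\mu p_4+\cdots$, a simple root of $\mu\theta^2=\theta+\lambda$ makes the new $r$ independent of $u$ in the new coordinates.

The $u$-point is $P$, with local coordinates $y,z$. Let $B$ be the subring generated by $y,z$ and the $p_k$. These generators vanish at $P$ and have weight at most $n$, except for $p_3$ in No.1218, where $w(p_3)=n+1$ and $a=2$. Hence $B\subset R'_T$, and $up_k=F_k\in B$ gives $\varphi_T(p_k)=0$. Modulo $B$, any element of $(R_T)_d$ is $\sum_{k\ge1}u^kh_k(y,z)$. The nonzero terms have the distinct orders $d-kn$, so $B=R'_T$.

Outside the plane $\{p_1=\dots=p_4=0\}$, the Pfaffian scheme is isomorphic to an open subset of $\operatorname{Spec}R_T$. Thus it has dimension three, is Cohen--Macaulay and integral, and equals $\operatorname{Spec}B$.

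Modulo $(p)$, the underlined entries are general forms in $y,z$ of weights $ma<b$. We may take them to be $y^m$ and $z$. By their weights, the other two entries of the first row lie in $(y^m,z)$, so we can clear them.

(2) The seven listed elements are coordinates of $\mP_T$. The coordinates of $\Sigma$ of weights $1,2,3$ vanish, and $q_3,t_2,t_1,p_4,p_2$ lie in the subring $B$ generated by $\eta,q_2,q_1,r,u$. The equations of $\Sigma$ show that $B$ contains
\[
q_1p_1+q_3p_3,\quad rp_1+q_2p_3,\quad \eta q_3p_1+q_1p_3,\quad \eta q_2p_1+rp_3,\quad up_1,\quad up_3,
\]
and that $p_3^2-\eta p_1^2\in B+Bp_1$. So the $p_1$-point is $P$, with local coordinates $y=-p_3$ and $z=q_2$. As before $B\subset R'_T$, and these relations give the stated values of $\varphi_T$. They also give
\[R_T=B+\sum_{k\ge1}\mC[\eta,q_2]\,p_1^k+\sum_{k\ge1}\mC[\eta,q_2]\,p_1^{k-1}p_3 .\]
Comparing leading terms, we obtain $B=R'_T$.

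Where $u\ne0$, the stated complete intersection is isomorphic to an open subset of $\operatorname{Spec}R_T$. Its section $u=0$ has dimension two, because $F_4=\eta q_2^2-r^2$ is irreducible and does not divide $F_2$. Hence it is integral and equals $\operatorname{Spec}B$.
\end{proof}

Put $U=\{u\}$ in case (1) and $U=\{p_1,p_3\}$ in case (2), so that $R_T=R'_T[U]$. The ring $R'_T$ is Gorenstein, and by the weights its graded canonical module is $R'_T$. It is generated in weights at most $n+1$. A generator of weight $n+1$ occurs only for No.1218 (namely $p_3$) and No.360 (namely $u$). Its square occurs in an equation, so it is integral over the other generators.

\subsection{Recovering a deformation from its projection}
A {\it projection datum} is a deformation $R'$ of $R'_T$ together with a graded homomorphism $\varphi\colon R'\to Q$ lifting $\varphi_T$. Isomorphisms of data act on both $R'$ and $Q$, and are the identity modulo $x$. We set $I=\ker\varphi$ and $N=(R':I)\subset\operatorname{Frac}R'$, and define $I_T$ and $N_T$ likewise.

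\begin{lem}\label{lem:N}
We have $N/xN=N_T$, and this $R'_T$-module is generated by $1$ and $U$.
\end{lem}

\begin{proof}
We follow the duality argument of \cite{PR}. The ring $R'$ is a four-dimensional Gorenstein domain, $Q$ is finite over $R'$, and the cokernel of $\varphi$ is finite over $\Lambda$. Therefore
\[N/R'\simeq\Ext^1(R'/I,R')\simeq\Ext^1(Q,R')\simeq Q(-n).\]
Similarly $N_T/R'_T\simeq\mC[y,z](-n)$.

It follows that $N$ is maximal Cohen--Macaulay, so $N/xN$ is torsion free over $R'_T$. It contains $R'_T$, with quotient killed by $I_T$. Hence $N/xN\subset N_T$, and the Hilbert functions agree.

An element of $I_T$ of weight $d$ has order at least $d+n$, so $U\subset N_T$. The leading terms of $U$ generate $\mC[y,z]$ over $R'_T$. Comparing Hilbert functions again gives the last assertion.
\end{proof}

\begin{prop}\label{prop:corr}
$(1)$ For a deformation $R$ of $R_T$, the pair $(R',\varphi)$ is a projection datum, and $R=R'[N]$.

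$(2)$ If $\Lambda=\mC[x]$ and $\Cl T=\mZ H$, then every projection datum arises in this way.
\end{prop}

\begin{proof}
(1) Lift a generator of $R'_T$ of weight $d\le n+1$ to $R$. The part of its expansion of weight less than $d$ is some $\lambda\in x\Lambda$. Subtracting $\lambda v$, we obtain a lift in $R'$. Also $xR\cap R'=xR'$. Thus $R'/xR'=R'_T$.

A lift of an element of $U$ of weight $d$ has order at least $d-n$, so it lies in $N$. By Nakayama's lemma and Lemma \ref{lem:N}, these lifts and $1$ generate $R$ as an $R'$-algebra and $N$ as an $R'$-module.

(2) Set $R=\bigcup_k(R':I^k)$. Since $I\not\subset xR'$, this ring lies in the discrete valuation ring $R'_{(x)}$. Reduction modulo $x$ has kernel $xR$, and its image contains $R'_T[N_T]=R_T$.

The image of $I$ in $R'_T$ has radical $I_T$. Hence any element of $R/xR$ is multiplied into $R_T$ by a power of $I_T$. Now $R_T$ is a UFD, and $I_T$ contains two coprime elements. We may take $p_1,p_2$ in case (1) of Lemma \ref{lem:T}. In case (2) we take $u$ and $q_1q_2-rq_3$, noting that $(R_T)_3=0$. Thus $R/xR=R_T$, and $R$ is an extension.

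Let $R''$ be the ring of its projection datum. It is integrally closed in $R$, and it contains the generators of $R'$ of weight at most $n$. So $R'\subset R''$, and the Hilbert functions give equality. Finally $V(I)$ is the support of $R/R'$, and $Q$ is the normalization of $R'/I$. Hence the two data agree.
\end{proof}

The same proofs apply with $\mC[x]$ replaced by $\sO(B)[x]$ for a smooth affine variety $B$. So both constructions work in families over a smooth base.

\section{\bf Normal forms of projection data}\label{sec:nf}

\subsection{The classes other than No.360}\label{sub:I}
Here $\varphi$ is surjective, so we may lift the generators with $\varphi(p_k)=0$. By \cite{BE}, a projection datum is then given by a skew-symmetric matrix $M\equiv M_T\bmod x$ over $\Lambda[y,z,p_1,\dots,p_4]$, subject only to the vanishing of the Pfaffians of
\[M^0:=M|_{p_1=\dots=p_4=0}.\]
For $\Lambda=\mC[x]$, let $\sW$ be the scheme of these matrices.

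In this subsection we renumber the indices so that $(i,j)=(2,3)$, and put
\[f=M^0_{12},\quad g=M^0_{13},\quad\alpha=M^0_{14},\quad\beta=M^0_{15},\quad\gamma=M^0_{23}.\]
Modulo $x$, these are $y^m,z,0,0,0$. Three of the Pfaffian equations are
\begin{equation}\label{eq:Pl}
gM^0_{24}-fM^0_{34}=\alpha\gamma,\qquad gM^0_{25}-fM^0_{35}=\beta\gamma,\qquad fM^0_{45}=\alpha M^0_{25}-\beta M^0_{24}.
\end{equation}

\begin{lem}\label{lem:nf}
After operations congruent to the identity modulo $x$, we have
\begin{equation}\label{eq:nf}
M^0=(f_1e_1-\gamma'e_3)\wedge(f_2e_2+\alpha'e_4+\beta'e_5)+g\,e_1\wedge e_3 .
\end{equation}
Here $f_1\equiv y^s$, $f_2\equiv y^{m-s}$ and $\alpha'\equiv\beta'\equiv\gamma'\equiv0$ modulo $x$, for some $0\le s\le m$. If $w(x)=0$, we may take $s=0$. Conversely, the Pfaffians of \eqref{eq:nf} vanish.
\end{lem}

We say that such a datum is {\it of type $s$}.

\begin{proof}
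Suppose $w(x)=1$. In $Q/(g)=\mC[x,y]$, the form $f$ is a product of $m$ factors $y-cx^a$. By \eqref{eq:Pl} it divides $\alpha\gamma$ and $\beta\gamma$. Put $f_2=\gcd(f,\gamma)$ and $f_1=f/f_2$. Then
\[f\equiv f_1f_2\bmod g,\qquad\alpha,\beta\in(f_1,g),\qquad\gamma\in(f_2,g).\]
If $w(x)=0$, the same holds with $f_1=1$. Indeed, $Q/(f,g)$ is then concentrated in the weights $0$ and $(m-1)a$, and $\gamma$ has larger weight.

Using the entry $g$, we arrange that $f=f_1f_2$, $\alpha=f_1\alpha'$, $\beta=f_1\beta'$ and $\gamma=f_2\gamma'$. The first equation of \eqref{eq:Pl} becomes $gM^0_{24}=f(M^0_{34}+\alpha'\gamma')$. Hence $M^0_{24}=\lambda f$ and $M^0_{34}=\lambda g-\alpha'\gamma'$ for some $\lambda$. Adding $\lambda$ times the first column to the fourth makes $\lambda=0$. We treat the fifth column in the same way, and the third equation then gives $M^0_{45}=0$. This is \eqref{eq:nf}.

The converse holds because $(f_1e_1-\gamma'e_3)\wedge e_1\wedge e_3=0$.
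\end{proof}

\begin{prop}\label{prop:W}
The scheme $\sW$ is connected and has exactly $m+1$ irreducible components $\sW_0,\dots,\sW_m$. The component $\sW_s$ is the closure of the locus of type $s$, and $\dim\sW_s=\dim\sW_0-s$.
\end{prop}

\begin{proof}
Scaling $x$ contracts $\sW$ to a point, so $\sW$ is connected. By Lemma \ref{lem:nf}, the $\sW_s$ are irreducible and cover $\sW$.

Consider the map $M\mapsto(f,g,\alpha,\beta,\gamma)$. By \eqref{eq:Pl}, its nonempty fibers all have the same dimension: we choose two Koszul syzygies of $f,g$, and the matrix $M-M^0$.

Suppose that $\{f=g=0,\ x=1\}$ consists of $m$ distinct points. Then type $s$ means that $\alpha=\beta=0$ at $s$ of the points and $\gamma=0$ at the others. These $m+s$ conditions are independent, because the weights of $\alpha,\beta,\gamma$ exceed $(m-1)a$. A general member satisfies no other such condition. This gives the dimensions, and shows that no $\sW_s$ contains another.
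\end{proof}

In our notation, the definition in \cite[\S 2.3]{bkr} reads as follows. A datum is {\it Tom} if $M^0=e\wedge e'$ with $e$ a member of a homogeneous basis. It is {\it Jerry} if $\ker M^0$ contains two members of a homogeneous basis of the dual module. These are properties of the datum, since the Pfaffian ideal determines $M$ up to operations \cite{BE}.

\begin{lem}\label{lem:TJ}
Type $0$ is Tom and type $m$ is Jerry. If $m=2$, a general datum of type $1$ is neither.
\end{lem}

\begin{proof}
If $f_1=1$, then \eqref{eq:nf} is divisible by $e_1-\gamma'e_3$. If $f_2=1$, it involves only the three basis vectors $e_1$, $e_3$ and $e_2+\alpha'e_4+\beta'e_5$.

Now take a general datum with $m=2$ and $s=1$. At one point of $\{f=g=0,\ x=1\}$ we have $\alpha=\beta=0$ and $\gamma\ne0$. At the other we have $\alpha\ne0$.

Suppose it is Tom. Modulo $x$, the vector $e$ is a combination of $e_1$ and $y^2e_2+ze_3$. As $e$ belongs to a basis, its $e_1$-coefficient is a nonzero constant. Then the first row of $M^0$ generates the ideal of all the entries. This fails at the first point.

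Suppose it is Jerry. Modulo $x$, the two covectors are combinations of $ze_2^*-y^2e_3^*$, $e_4^*$ and $e_5^*$. Hence their coefficients of $e_4^*,e_5^*$ form an invertible matrix. Pairing them with the first row gives $\alpha,\beta\in(f,g)$. This fails at the second point.
\end{proof}

\subsection{No.360}\label{sub:II}
The formats in this subsection are those of Type ${\rm II}_1$ unprojection \cite{kino,Pa,Tay}. Write $\zeta,v_1,v_2,v_3$ for $q_2,q_1,r,u$. A projection datum is given by a lift $\varphi\colon\Lambda[\eta,\zeta,v_1,v_2,v_3]\to Q$ of $\varphi_T$, together with lifts $G_{14},G_{16}\in\ker\varphi$ of the two equations. For $\Lambda=\mC[x]$, let $\sW$ be the scheme of these triples.

Completing the square and changing coordinates, we may assume that $\varphi(\eta)=y^2$ and $\varphi(\zeta)=z$. After subtracting polynomials in $\eta,\zeta$ from the $v_k$, we have
\[\varphi(v_k)=y\,\varphi(h_k),\qquad h_k\in\Lambda[\eta,\zeta],\qquad(h_1,h_2,h_3)\equiv(c\eta,\zeta,0)\bmod x .\]
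Since $\Lambda[\eta,\zeta]/(h_1,h_2)=\Lambda$, we can modify $v_3$ by multiples of $v_1,v_2$ so that $h_3=\gamma\in\Lambda_6$. The datum is {\it of type $0$} if $\gamma=0$, which always holds when $w(x)=0$. Otherwise it is {\it of type $1$}. Put
\[J=(h_kv_l-h_lv_k,\ v_kv_l-\eta h_kh_l\mid 1\le k,l\le3)\subset\ker\varphi .\]
Modulo $J$, every polynomial is $b_0+b_1v_1+b_2v_2+b_3v_3$ with $b_0,b_1,b_2\in\Lambda[\eta,\zeta]$ and $b_3\in\Lambda$. It lies in $\ker\varphi$ if and only if $b_0=0$ and $\sum b_kh_k=0$. Therefore
\[\ker\varphi=\begin{cases}J+(v_3)&(\gamma=0),\\J&(\gamma\ne0),\end{cases}\qquad\operatorname{coker}\varphi=y\cdot\Lambda/(\gamma).\]

\begin{lem}\label{lem:W360}
Proposition \ref{prop:W} holds for No.360 too.
\end{lem}

\begin{proof}
The lifts $\varphi$ form an affine space, in which $\gamma=0$ is an irreducible hypersurface. The two equations of $R'_T$ lie in the reduction of $J$ modulo $x$. So for every $\varphi$, the possible $G_d$ form an affine space under $x(\ker\varphi)_{d-1}$. In each of the weights $13$ and $15$, the cokernel of $\varphi$ has dimension one if $\gamma=0$ and zero otherwise. Thus $\sW_0$ and $\sW_1$ are irreducible, and $\dim\sW_0=\dim\sW_1-1+2$. Neither contains the other. Connectedness follows as before.
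\end{proof}

\subsection{Type $0$ and the key variety}

\begin{prop}\label{prop:Sigma}
If the datum of a deformation $R$ of $R_T$ is of type $0$, then $R$ is a pull-back of $\Sigma$. In particular, this holds for every deformation over $\mC[[x]]$.
\end{prop}

\begin{proof}
We first lift the substitution that defines $T$, in such a way that the equations of $R'$ hold in the resulting pull-back $R_1$.

In the setting of Subsection \ref{sub:I}, the basis change $e_1\mapsto e_1-\gamma'e_3$ puts all the entries outside the first row and column into $(p)$. Undo the renumbering and the operations of Lemma \ref{lem:T}, so that $M$ reduces to \eqref{eq:Pf} modulo $x$. Take $M_{23},M_{24},M_{34}$ as the new $p_1,p_2,p_3$, and write
\[{}^t(M_{45},-M_{35},M_{25})=S'\mathbf p+p_4\mathbf t,\qquad S'\equiv S\bmod x .\]
Adding multiples of columns $2,3,4$ to column $5$ changes $S'$ by an arbitrary skew-symmetric matrix, so we can make $S'$ symmetric. Except for No.24078, we also scale the fifth row and column to make $s_{33}=1$. Now $M$ has the form \eqref{eq:Pf}.

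For No.360, put $s_{13}=0$ and $r'=r-s_{12}q_3+s_{23}q_1$. Let $\Delta_{kl}$ be the minors of
\begin{equation}\label{eq:24}
\begin{pmatrix}q_1&r'&\eta q_3&\eta q_2\\q_3&q_2&q_1&r'\end{pmatrix}.
\end{equation}
As in \cite[\S 7.1]{T1}, we have
\[F_2=-t_1\Delta_{12}+t_2\Delta_{13}-t_3\Delta_{23},\qquad F_4=2s_{12}\Delta_{12}-s_{22}\Delta_{13}+2s_{23}\Delta_{23}-\Delta_{24}.\]
Substitute $(q_3,q_2,q_1,r',u)=(h_1,h_2,v_1,v_2,v_3)$. Then $\ker\varphi=(u,\Delta_{12},\Delta_{13},\Delta_{23},\Delta_{24})$. Express $G_{14}$ and $G_{16}$ in these generators, with coefficients lifting those of $T$. After scaling $G_{14}$ and subtracting a multiple of it from $G_{16}$, they become $up_4-F_4$ and $up_2-F_2$. This defines the remaining substitutions.

In both cases $R_1$ is a deformation of $R_T$, because $\Sigma$ is Cohen--Macaulay. It contains $R'$ and is generated over $R'$ by $U$. Moreover $IU\subset R'$. In the first case this is the equation $up_k=F_k$. For No.360, the equations of $\Sigma$ put $up_1$, $up_3$ and the products of $(p_1,p_3)$ with the columns of \eqref{eq:24} into $R'$, and we apply Cramer's rule. Hence $R_1=R'[N]=R$ by Lemma \ref{lem:N} and Proposition \ref{prop:corr}.
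\end{proof}

\section{\bf Anti-canonical $K3$ surfaces}\label{sec:K3}

Let $n_1,n_2,\dots$ be the indices in the basket. By the local Torelli theorem, the moduli stack of polarized $K3$ surfaces of the class is smooth of dimension $19-\sum(n_i-1)$. A very general member of each component has class group of rank one. Let $\sK$ be the component containing the surfaces of Theorem \ref{thm:T}.

\begin{prop}\label{prop:K}
The pull-backs of $\Sigma$ are dense in $\sK$, and a very general member of $\sK$ satisfies $\Cl T=\mZ H$. No other component has a member with $\Cl T=\mZ H$.
\end{prop}

\begin{proof}
{\bf Step 1.} Since $H^1(T,dH)=0$ for all $d$, a formal arc in $\sK$ through $T$ gives a deformation of $R_T$ over $\mC[[x]]$. By Proposition \ref{prop:Sigma}, it is a pull-back of $\Sigma$. This proves density.

{\bf Step 2.} Let $T$ be very general, so that $\Cl T/\mZ H$ is finite. If this group is nonzero, then for some prime $\ell$ either $H=\ell B$, or $\Cl T$ has an element $\tau$ of order $\ell$. We use the Riemann--Roch formula
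\[\chi(B)=2+\frac{B^2}2-\sum_i\frac{c_i(n_i-c_i)}{2n_i},\]
where $0\le c_i<n_i$ is the local class of $B$. At a $\frac1{n_i}(a_i,-a_i)$-point, the local class of $H$ is $a_i^{-1}$ modulo $n_i$.

Suppose $H=\ell B$. Then $\ell$ is prime to every $n_i$, and $\ell^2$ divides $\operatorname{lcm}(n_i)H^2$. By Table \ref{tab}, $\ell=2$ and the class is No.569, 24078 or 16227. The formula gives $\chi(B)=1/2$, $5/2$ and $2$ respectively. The first two values are not integers. In the last case, two independent sections $\sigma_1,\sigma_2$ of $B$ give a quadratic relation among $\sigma_1^2,\sigma_1\sigma_2,\sigma_2^2\in(R_T)_1$. But the equations of $T$ have weight at least $3$.

Suppose $\tau$ exists. Then $\chi(\tau)\le0$, so the indices divisible by $\ell$ have sum at least $16$. Hence $\ell=2$ and the class is No.644 or 1181. Now $\chi(\tau)=2-\frac18\sum_{c_i\ne0}n_i$ is an integer. So the indices with $c_i\ne0$ are $2,4,10$ for No.644, and $4,12$ for No.1181.

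For No.644, this gives $H\cdot\tau\equiv\frac32\bmod\mZ$, which is absurd. For No.1181, we find $\chi(H+\tau)=\chi(2H+\tau)=1$. Take nonzero sections $\sigma_1,\sigma_2$ of these two classes. Then $\sigma_1\sigma_2$ spans $(R_T)_3=\mC p_1$, so $p_1^2\in(R_T)_2(R_T)_4$. But the equations of $T$ have weight at least $9$. Thus $\Cl T=\mZ H$.

{\bf Step 3.} Let $(T,H)$ be any polarized $K3$ surface of the class with $\Cl T=\mZ H$. The N\'eron--Severi lattice $L$ of its minimal resolution is generated by the exceptional curves and a lift of $H$. So $L$ depends only on the class.

Let $k_\ell$ be the number of indices divisible by the prime $\ell$. Modulo $\ell$, the lattice $\bigoplus A_{n_i-1}$ has a radical of dimension $k_\ell$. If $k_\ell>0$, the lift of $H$ pairs nontrivially with this radical, since $H$ generates the local class groups. Hence $L^*/L$ is generated by $\max_\ell\{1,k_\ell-1\}$ elements. By Table \ref{tab}, this number is at most $19-\sum(n_i-1)=20-\operatorname{rank}L$. Under this inequality, a primitive embedding of $L$ in the $K3$ lattice is unique up to isometry \cite[Thm.~1.14.4]{Ni}.

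The corresponding period domain has two connected components, exchanged by complex conjugation. By the global Torelli theorem, $(T,H)$ lies in $\sK$ or in its complex conjugate. These coincide by Step 1, since $\Sigma$ is defined over $\mathbb R$.
\end{proof}

Part (2) of the next proposition is the orbifold version of an argument of Beauville \cite{Be}; see also \cite{BF}.

\begin{prop}\label{prop:pair}
Let $X$ be a quasi-smooth $\mQ$-Fano threefold and $T\in|-K_X|$ a quasi-smooth member.
\begin{itemize}
\item[(1)] The restriction $\Cl X\to\Cl T$ is injective with torsion free cokernel.
\item[(2)] If $X$ is prime, the map from deformations of $(X,T)$ to deformations of $(T,H)$ is smooth of relative dimension $h^{2,1}(X)$. If moreover the class is in Table \ref{tab}, then $T\in\sK$.
\end{itemize}
\end{prop}

\begin{proof}
We regard $X$ and $T$ as smooth orbifolds. The complement $X\setminus T$ is a smooth affine threefold. Hence $H^k(X,T;\mZ)=H_{6-k}(X\setminus T,\mZ)$ vanishes for $k\le2$ and is torsion free for $k=3$. Since $\Cl X=H^2(X,\mZ)$ and $\Cl T\subset H^2(T,\mZ)$, we obtain (1). We also see that primeness is constant in a family.

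The group $H^2(\Theta_X(-\log T))=H^2(\Omega_X^2(\log T))$ is a graded piece of $H^4(X\setminus T,\mC)=0$. So the pair is unobstructed. As $\Theta_X(-T)=\Omega^2_X$, we have an exact sequence
\[0\to H^1(\Omega^2_X)\to H^1(\Theta_X(-\log T))\to H^1(\Theta_T)\to H^2(\Omega_X^2)=\mC\to0 .\]
The image of the middle map is a hyperplane. It lies in the hyperplane of polarized deformations, and hence equals it. This proves smoothness. For a very general deformation of the pair, $\Cl T$ has rank one, so it equals $\mZ H$ by (1). Proposition \ref{prop:K} now shows that $T\in\sK$.
\end{proof}

\section{\bf Quasi-smoothness}\label{sec:qs}

\begin{prop}\label{prop:qs}
Let $T\in\sK$ be very general, and let $R$ be the extension given by a general point of $\sW_s$. Then $X=\operatorname{Proj}R$ is a quasi-smooth prime $\mQ$-Fano threefold of the given class.
\end{prop}

\subsection{Strategy}
Since $R/xR=R_T$, the ring $R$ is Gorenstein and $X$ is quasi-smooth along $T=\{x=0\}$, with the required singularities there. Also $-K_X=\sO_X(1)$. By Proposition \ref{prop:pair} (1), it remains to show that $X\setminus T$ is smooth.

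We set $x=1$ from now on. Let $Y=\operatorname{Spec}R'/(x-1)$, and let $D\subset Y$ be defined by $I$. The coordinate ring of $X\setminus T$ is $\sO_Y[N]$, so $X\setminus T$ is smooth over the smooth points of $Y$. It is also smooth over a {\it node on $D$}. By this we mean a point where, in local coordinates $\pi_1,\pi_2,\kappa_1,\kappa_2$,
\[Y=\{\pi_1\kappa_2=\pi_2\kappa_1\},\qquad D=\{\pi_1=\pi_2=0\}.\]
Indeed, at such a point $N$ is generated by $1$ and $\kappa_1/\pi_1$.

We may let $T$ vary too. Thus we take the entries of $M-M^0$ to be general elements of $(p)$, or, for No.360, $G_{14}$ and $G_{16}$ to be general elements of $\ker\varphi$. By the proof of Proposition \ref{prop:Sigma}, their reductions modulo $x$ still define pull-backs of $\Sigma$, and these dominate $\sK$.

\subsection{No.360}
Type $0$ follows from Theorem \ref{thm:T}: a general pull-back of $\Sigma$ has $u\in I$, and so has $\gamma=0$.

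For type $1$, put $y=v_3/\gamma$ and
\[\pi_1=v_1-yh_1,\qquad\pi_2=v_2-yh_2,\qquad\pi_3=y^2-\eta .\]
Then $y,\zeta,\pi_1,\pi_2,\pi_3$ are coordinates of $\mA^5$, and $D=\{\pi_1=\pi_2=\pi_3=0\}$. The linear system $J_{14}$ contains $\pi_1$ and $\pi_2$. It also contains elements congruent to $h_1\pi_3$ and $h_2^2\pi_3$ modulo $(\pi_1,\pi_2)$. So its base locus lies in the union of $D$ and the curve $\{\pi_1=\pi_2=h_1=h_2=0\}$.

A singularity at a point of this curve imposes at least two conditions on $G_{14}$. A singularity at any other point of $D$ imposes three. Hence $V=\{G_{14}=0\}$ is smooth.

The system $J_{16}$ contains $\pi_1,\pi_2,\pi_3$. Thus $Y\setminus D$ is smooth, and $dG_{16}$ is a section of the conormal bundle of $D$ in $V$ with reduced isolated zeros. These zeros are nodes on $D$, as required.

\subsection{The other classes}
We use the original numbering of \eqref{eq:MT}. Let $1k$ and $1k'$, with $k<k'$, be the positions of the first row that are not underlined. The largest weight of the $p_l$ is $w(p_3)$. The positions $23$ and $24$ have weights $w(p_1)$ and $w(p_2)$, and the positions $25,34,35,45$ have weights at least $w(p_3)$.

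For $\nu<w(p_3)$, let $L_\nu$ be the set of positions among $1k,1k',23,24$ of weight at most $\nu$. Let $c_\nu$ be the number of the $p_l$ of weight at most $\nu$.

\begin{lem}\label{lem:count}
We have $|L_\nu|\le c_\nu+1$. The decomposable bivectors supported on $L_\nu$ form, up to scalars, a set of dimension at most $c_\nu-1$.
\end{lem}

\begin{proof}
By Table \ref{tab}, the position $1k'$ has weight at least $w(p_4)$. Matching $23,24,1k'$ with $p_1,p_2,p_4$ gives the inequality. For the second assertion, it suffices to show that in the case of equality $L_\nu$ contains two disjoint pairs of indices.

Equality forces $1k\in L_\nu$. For No.1218, $L_\nu$ then contains $14$ and $23$. In the other classes $1k$ has weight at least $w(p_4)$, so equality also forces $1k'\in L_\nu$. By the table, either $k'\ge4$ and $1k'$ has weight at least $w(p_1)$, or $k'=3$ and it has weight at least $w(p_2)$. So $L_\nu$ contains $23$ in the first case and $24$ in the second.
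\end{proof}

After a change of $z$, write $g=z-\lambda_0$ and $f=y_1\cdots y_m$, where $y_l=y-\lambda_l$. Let $o_l\in D$ be the point $y_l=g=0$. We consider three special kinds of $M^0$, each on an open subset $\Omega$ of $\mA^6$:
\[
\begin{array}{lll}
(\mathrm O)&M^0=f\,e_1\wedge e_i+g\,e_1\wedge e_j,&\Omega=\mA^6\setminus\{o_1,\dots,o_m\};\\
(\mathrm T_l)&M^0=f\,e_1\wedge e_i+g\,e_1\wedge e_j+\varepsilon(f/y_l)\,e_1\wedge e_k,&\Omega=\{f/y_l\ne0\};\\
(\mathrm J_l)&M^0=f\,e_1\wedge e_i+g\,e_1\wedge e_j+\varepsilon(f/y_l)\,e_i\wedge e_j,&\Omega=\{f/y_l\ne0\}.
\end{array}
\]

\begin{lem}\label{lem:Bertini}
In each case, for general $\lambda_0,\dots,\lambda_m$, $\varepsilon$ and $M-M^0$, the only singularities of $Y\cap\Omega$ are nodes on $D$.
\end{lem}

\begin{proof}
At a matrix $M$ of rank two, the conormal space of the cone over $G(2,5)$ is $\bigwedge^2\ker M$. All its elements are decomposable. The {\it height} of a nonzero bivector is the largest weight of a position in its support.

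{\bf Step 1: points $o\notin D$.} Let $\mu$ be the least weight of a $p_l$ that does not vanish at $o$. Put $L=L_{\mu-1}$ and $c=c_{\mu-1}$. The points with a given $\mu$ form a set of dimension $6-c$. The values at $o$ of the entries outside $L$ can be varied independently. For the positions $1i$ and $1j$ we use the $\lambda_l$, and for the others we use the nonvanishing $p_l$.

The condition $M(o)=0$ has codimension at least $10-|L|>6-c$, so it does not occur for general parameters. At any other singular point of the total space of the family, some nonzero $\xi\in\bigwedge^2\ker M(o)$ annihilates all the derivatives of $M$. In particular $\xi$ is supported on $L$. Let $\nu$ be its height.

By Lemma \ref{lem:count}, $[\xi]$ varies in dimension at most $c_\nu-1$. The derivatives by the $p_l$ of weight at most $\nu$ impose $c_\nu$ independent conditions on the entries in $L$. The condition $\xi\in\bigwedge^2\ker M(o)$ confines $M(o)$ to a three-dimensional space, which imposes at least $7-|L|$ conditions on the other entries. Since
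\[(6-c)+(c_\nu-1)-c_\nu-(7-|L|)=|L|-c-2<0,\]
the singular locus of the total space does not dominate the parameter space. By generic smoothness, $(Y\cap\Omega)\setminus D$ is smooth.

{\bf Step 2: points $o\in D\cap\Omega$.} Here $M^0(o)\ne0$. Write $M=M^0+\sum p_lM^l$. Near $o$, the variety $Y$ is defined by three Pfaffians. Their differentials at $o$ are the forms $\sum_l\langle\xi,M^l(o)\rangle dp_l$ with $\xi\in\bigwedge^2\ker M^0(o)$. On the fourfold of pairs $(o,[\xi])$, consider the equations
\begin{equation}\label{eq:xi}
\langle\xi,M^l(o)\rangle=0\qquad(1\le l\le4).
\end{equation}
At a reduced isolated solution, two of the three Pfaffians eliminate two of the $p_l$, and the third defines a node on $D$. Where $\xi$ has height at least $w(p_3)$, the four left hand sides can be varied independently. So the solutions there are reduced and isolated. We show that there is no solution of height $\nu<w(p_3)$.

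No solution is supported on $\{23,24\}$. Indeed, the coefficients of $p_1,p_2$ in these two entries form a matrix whose determinant has weight zero, and so is a nonzero constant. This settles $(\mathrm O)$ and $(\mathrm T_l)$, since there $\ker M^0(o)\subset\langle e_2^*,\dots,e_5^*\rangle$.

In the case $(\mathrm J_l)$, we have
\[\ker M^0(o)=\langle\,\varepsilon(f/y_l)e_1^*-ge_i^*+fe_j^*,\ e_k^*,\ e_{k'}^*\,\rangle .\]
Thus $\xi$ is supported on $L_\nu$. If $\xi$ is a multiple of $e_k^*\wedge e_{k'}^*$, the preceding paragraph applies. Otherwise $[\xi]$ determines the ratio $(\varepsilon f/y_l:g:f)$, and hence $o$. By Lemma \ref{lem:count}, these pairs form a set of dimension at most $c_\nu-1$. Each of them imposes $c_\nu$ conditions through \eqref{eq:xi}, so none is a solution for general parameters.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:qs}]
The normal forms \eqref{eq:nf} of type $s$, together with $M-M^0$, are parametrized by an affine space. Let $B$ be the open subset where $T$ is quasi-smooth. The unprojections $X$ form a projective family over $B$ by \cite{PR}. The union of the singular loci of the $X\setminus T$ is closed in the total space and contained in $\{x\ne0\}$. So it is finite over $B$.

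Suppose that an irreducible component $Z$ of this locus dominates $B$. Then $Z\to B$ is surjective, and it is open because $B$ is normal. Choose a general point of $B$ with $\alpha'=\beta'=\gamma'=0$. It is of kind $(\mathrm O)$, so by Lemma \ref{lem:Bertini} a point of $Z$ above it lies over some $o_l$. By openness, for every nearby parameter, $X$ is singular over a point near $o_l$.

If $y_l$ divides $f_2$, take $\alpha'=\varepsilon f_2/y_l$ and $\beta'=\gamma'=0$. If $y_l$ divides $f_1$, take $\gamma'=\varepsilon f_1/y_l$ and $\alpha'=\beta'=0$. In this way we find nearby parameters that are general of kind $(\mathrm T_l)$ or $(\mathrm J_l)$ respectively. In both cases $o_l\in\Omega$, which contradicts Lemma \ref{lem:Bertini}.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Extensions of a very general $K3$ surface}
Fix a very general $T\in\sK$. Let $\mathfrak P$ be the stack of projection data over $\mC[x]$. The map $\sW\to\mathfrak P$ is surjective. It is smooth, because generators, equations of complete intersections and Pfaffian matrices \cite{BE} lift along infinitesimal thickenings of the base. Its relative dimension is constant since $\sW$ is connected. By Proposition \ref{prop:W} and Lemma \ref{lem:W360}, $\mathfrak P$ has $m+1$ irreducible components $\mathfrak P_s$, with $\dim\mathfrak P_s=\dim\mathfrak P_0-s$.

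Let $\mathfrak E$ be the stack of extensions $R$ of $R_T$ for which $X=\operatorname{Proj}R$ is quasi-smooth. These are precisely the anti-canonical rings of quasi-smooth $\mQ$-Fano threefolds with an anti-canonical section $x$ cutting out $T$, because $H^1(-dK_X)=0$ for all $d$. By Proposition \ref{prop:pair}, every such $X$ is prime, and $\mathfrak E$ is smooth of dimension $h^{2,1}(X)+1$ at $R$. The extra dimension is the scaling of $x$.

By Proposition \ref{prop:corr} and its version in families, $\mathfrak E\to\mathfrak P$ is a homeomorphism onto an open subset and preserves automorphism groups. Its image meets every $\mathfrak P_s$ by Proposition \ref{prop:qs}. Therefore $\mathfrak E$ has exactly $m+1$ connected components $\mathfrak E_s$. Let $\sF_s$ be the family containing $\mathfrak E_s$. The dimensions give $h^{2,1}(\sF_s)=h^{2,1}(\sF_0)-s$, so these families are distinct.

\subsection{Assertions (1) and (2)}
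Let $X_0$ be a prime $\mQ$-Fano threefold of the class with a normal anti-canonical divisor. We use the main theorem of Sano \cite{Sa}: a $\mQ$-Fano threefold together with an anti-canonical divisor having isolated singularities deforms to a pair in which both are quasi-smooth.

We may take this deformation over a smooth algebraic curve. We claim that a very general fiber is prime. A divisor class on that fiber extends to the total space after a finite base change. Subtracting a multiple of the canonical class, we make it trivial on the smooth locus of $X_0$. Since $X_0$ has isolated singularities of depth three, the class is Cartier along $X_0$ by the local Lefschetz theorem \cite[XI.2.2]{sga2}. It is then trivial on nearby fibers, because $H^1(\sO_{X_0})=0$. This proves the claim.

Thus $X_0$ deforms into a family $\sF$ of prime threefolds whose general member has a quasi-smooth anti-canonical divisor. By Proposition \ref{prop:pair}, the pairs from $\sF$ dominate $\sK$. There are only countably many families, so our very general $T$ occurs in $\sF$. Hence $\sF$ is one of the $\sF_s$. An extension of $R_T$ is generated by $x$ and lifts of the seven generators, so a general member of $\sF_s$ is embedded in $\mP_X$. This proves (1-1) and, with Proposition \ref{prop:K}, also (2).

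A very general pair in $\sF_s$ has a general datum of type $s$, since $h^{2,1}$ determines $s$. Lemma \ref{lem:TJ} now gives (1-3). For $s=0$, the threefold is a pull-back of $\Sigma$ by Proposition \ref{prop:Sigma}. The pull-backs to $\mP_X$ are parametrized by an affine space, whose general point gives a threefold of Theorem \ref{thm:T}. This proves (1-2).

\subsection{Assertion (3)}
Let $X\subset\mP_X$ be as in (3). By (1-1), it suffices to find a normal member of $|-K_X|$.

Orbifold coordinates at $P$ can be chosen among the homogeneous coordinates, and one of them has weight congruent to $1$ modulo $n$. All the weights of $\mP_X$ are at most $n$, so this weight is $1$. Hence a general $T\in|-K_X|$ is quasi-smooth at $P$.

If $g(X)\ge1$, then $P$ is the only singular point of $X$. We apply \cite[Prop.~1.1]{T0}, as quoted in \cite[\S 3.1]{Sa}: if some anti-canonical divisor is normal near the non-Gorenstein points, then some anti-canonical divisor is normal.

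If $g(X)=0$, the pencil $|-K_X|$ has no fixed component because $X$ is prime. Suppose that its general member is singular along a curve $C$. Then $C$ is a base curve that avoids $P$. Intersecting two general members gives
\[4(-K_X\cdot C)\le-K_X^3\le5/4 .\]
But the points other than $P$ either all have index two or all have index three, so $-K_X\cdot C\ge1/3$. This is a contradiction. Thus a general member is Cohen--Macaulay with isolated singularities, and hence normal. \qed

\end{document}
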